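\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{corol}[teo]{Corollary}
\newtheorem{nota}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Arg}{\operatorname{Arg}}

\title{Non-integrability of planar maps\\ via the intermediate value theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the criterion of Cima, Gasull and Ma\~nosa for the local non-integrability of a planar measure preserving map at an elliptic fixed point. Lie symmetries, period functions, rotation numbers and linearization are replaced by one application of the intermediate value theorem on each ray issuing from the fixed point. The invariant measure turns out to be superfluous, and first integrals of class $\mathcal{C}^2$ are already excluded. In particular, the Cohen map is not $\mathcal{C}^2$-locally integrable.
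\end{abstract}

\section{Introduction and main results}\label{S-intro}

One way of proving that a map has no first integral is to show that such an integral would produce too many periodic points. Cima, Gasull and Ma\~nosa \cite{CGM} turned this principle into a general criterion for planar measure preserving maps. The aim of this note is to prove their criterion by a direct argument, which also needs fewer hypotheses.

A fixed point $p$ of a planar map $F$ is \emph{elliptic} if $DF(p)$ has eigenvalues $\lambda,\bar\lambda$ with $|\lambda|=1$ and $\lambda\neq\pm1$. It is \emph{not $k$-resonant} if $\lambda^\ell\ne1$ for $1\le\ell\le k$. The \emph{Birkhoff constant} $B_j$ is the coefficient of $\lambda z|z|^{2j}$ in the normal form of $F$ at $p$, see Section~\ref{SS-Birk}.

Following \cite{CGM}, $F$ is \emph{$\mathcal{C}^m$-locally integrable at $p$}, for $m\ge2$, when some neighborhood of $p$ carries a $\mathcal{C}^m$ function $V$ with $V\circ F=V$, whose level curves are closed and surround $p$, and which has a non-degenerate critical point at $p$. The criterion reads as follows.

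\begin{teo}[{\cite[Thm.~1]{CGM}}]\label{T-criterion}
Let $n\ge1$, let $\U\subseteq\R^2$ be open, and let $F:\U\to\R^2$ be a $\mathcal{C}^{2n+2}$-map preserving a measure with a nowhere zero density of class $\mathcal{C}^{2n+3}$. Suppose that
\begin{itemize}
\item[\textup{(H)}] $p\in\U$ is an elliptic fixed point, not $(2n+1)$-resonant, with $B_j=0$ for $j<n$ and $B_n=i\,b_n$, $b_n\in\R\setminus\{0\}$.
\end{itemize}
If the set of $N$-periodic points of $F$ in $\U$ is finite for infinitely many values of $N$, then $F$ is not $\mathcal{C}^{2n+4}$-locally integrable at $p$.
\end{teo}

We obtain it from the next result, in which no measure appears.

\begin{teo}\label{T-main}
Let $F:\U\to\R^2$ be a $\mathcal{C}^{2n+1}$-map satisfying \textup{(H)}. Suppose that near $p$ there is a $\mathcal{C}^2$ function $V$ with $V\circ F=V$, having a non-degenerate critical point at $p$. Then, given any neighborhood $\W$ of $p$, for all large enough $N$ the map $F$ has uncountably many orbits of minimal period $N$ contained in $\W$.
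\end{teo}

The idea is the following. On a small level curve of $V$, every point turns around $p$ faster than the linear part does, or else every point turns slower. Hence, for large $N$, each ray from $p$ contains a point that makes a whole number of turns in $N$ steps. This point comes back to its own ray and to its own level curve. The ray and the curve meet only once, so the point is periodic.

The proof in \cite{CGM} is quite different. It builds a Lie symmetry from $V$ and the invariant density, and deduces that $F$ is conjugate to a rotation on each level curve. To see that the rotation number is not constant, it establishes a regularity theorem for period functions, rescales the symmetry to an isochronous one, and linearizes by Bochner's averaging.

More recently, Anastassiou \cite[Thm.~3.4]{An} has shown that an analytic area preserving map with an analytic non-degenerate integral is analytically conjugate to a twist map near an elliptic fixed point. This yields the analytic case of Theorem~\ref{T-criterion}, by way of an isochore Morse lemma. Both approaches depend on the invariant measure: without it the dynamics on the level curves need not be conjugate to rotations, see \cite[Prop.~3.6]{An}. Our argument does not need to know these dynamics.

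The ideas that we combine are not new. Looking for the points that an iterate moves radially is the first step in the classical proof of Birkhoff's fixed point theorem, see \cite[\S 24]{SM}. There, area preservation is then used to find some fixed points among them; here, the first integral shows that all of them are fixed. Playing the periodic points forced by an integral against a finiteness statement goes back at least to Moser's work on polynomial area preserving maps \cite{Mo}. According to \cite{CGM}, Lowther \cite{L} used this strategy for the Cohen map, and their proof draws on his. Our contribution is to observe that the radial argument alone gives the whole criterion, with low regularity and with no invariant measure.

As an application, consider the Cohen map
\begin{equation}\label{E-Cohen}
F(x,y)=\Big(y,-x+\sqrt{y^2+1}\Big).
\end{equation}
It has no algebraic first integral \cite{RT}, and it is not $\mathcal{C}^6$-locally integrable at its fixed point \cite[Thm.~5]{CGM}. Theorem~\ref{T-main} lowers this regularity.

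\begin{corol}\label{C-Cohen}
The map \eqref{E-Cohen} is not $\mathcal{C}^2$-locally integrable at $(\sqrt3/3,\sqrt3/3)$.
\end{corol}

Section~\ref{S-prelim} recalls the normal form and proves two short lemmas. Theorems~\ref{T-criterion} and~\ref{T-main} are proved in Section~\ref{S-proof}, and Corollary~\ref{C-Cohen} in Section~\ref{S-Cohen}. Results from \cite{CGM} are used only in that last section.

\section{Preliminary results}\label{S-prelim}

\subsection{Birkhoff normal form and first integrals}\label{SS-Birk}

We recall the standard normalization that defines the Birkhoff constants, see for instance \cite{AP}. Identify $\R^2$ with $\C$ so that $p=0$ and $DF(0)z=\lambda z$. For $j+k\ge2$, the change of variable $z\mapsto z+a z^j\bar z^k$ adds $a(\lambda^{j-k}-\lambda)$ to the Taylor coefficient of $z^j\bar z^k$ in $F$, and alters no other term of degree at most $j+k$. So, degree by degree, one removes all the monomials with $\lambda^{j-k-1}\neq1$.

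For $j+k\le 2n+1$ we have $|j-k-1|\le 2n+1$, except for the monomial $\bar z^{2n+1}$. Therefore, under (H), a polynomial change of coordinates gives
\begin{equation}\label{E-NF}
F(z)=\lambda\big(z+P(z)\big)+o(|z|^{2n+1}),\qquad
P(z)=i\,b_n z|z|^{2n}+c\,\bar z^{2n+1},
\end{equation}
where $c=0$ unless $\lambda^{2n+2}=1$. The term $c\,\bar z^{2n+1}$ is not displayed in \cite{CGM}, but (H) allows it, for instance when $n=1$ and $\lambda=i$. We show that a first integral forces it to vanish. Item (i) below is well known, see for instance \cite[Lemma~3.1]{An}.

\begin{lem}\label{L-NF}
Let $F$ and $V$ be as in Theorem~\ref{T-main}, written in the coordinates of \eqref{E-NF}. Then:
\begin{enumerate}
\item[\textup{(i)}] After adding a constant to $V$ and multiplying it by a non-zero one, $V(0)=0$ and $\nabla V(z)=2z+o(|z|)$.
\item[\textup{(ii)}] $c=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write the quadratic part of $V$ as $Q(z)=a|z|^2+\re(\beta z^2)$. From $V\circ F=V$ we get $Q(\lambda z)=Q(z)$, so $\beta=0$ because $\lambda^2\ne1$. Non-degeneracy gives $a\ne0$, and we replace $V$ by $(V-V(0))/a$.

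(ii) We may assume that $\lambda^q=1$, where $q=2n+2$. Then $P(\lambda z)=\lambda P(z)$, and by induction $F^j(z)=\lambda^j(z+jP(z))+o(|z|^{2n+1})$ for each $j$. In particular $F^q(z)-z=qP(z)+o(|z|^{2n+1})$. By the mean value theorem and~(i),
\[
0=V(F^q(z))-V(z)=2q\re\big(\bar zP(z)\big)+o(|z|^{q})=2q\re\big(c\,\bar z^{\,q}\big)+o(|z|^{q}).
\]
Hence $c=0$.
\end{proof}

\subsection{Irreducible fractions in an interval}

The following standard fact is needed only to make the periods minimal.

\begin{lem}\label{L-coprime}
Let $\omega\in\R$ and $\delta>0$. For every integer $N>30/\delta^2$ there is an integer $M$, coprime with $N$, such that $\omega<M/N<\omega+\delta$.
\end{lem}

\begin{proof}
Let $N$ have $s$ distinct prime factors. The number of multiples of $d$ in the interval $(N\omega,N\omega+N\delta)$ differs from $N\delta/d$ by at most $1$. By inclusion--exclusion, the interval contains at least $\delta\varphi(N)-2^s$ integers coprime with $N$, where $\varphi$ is Euler's function. Taking products over the primes $\ell$ that divide $N$,
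\[
\frac{\varphi(N)}{2^s}=N\prod_{\ell\mid N}\frac{\ell-1}{2\ell}
\ \ge\ \sqrt N\,\prod_{\ell\mid N}\frac{\ell-1}{2\sqrt\ell}
\ \ge\ \sqrt{\frac N{30}}\ >\ \frac1\delta .
\]
Here we used that $(\ell-1)/(2\sqrt\ell)>1$ for $\ell\ge7$, while the factors for $\ell=2,3,5$ are smaller than $1$ and have product $1/\sqrt{30}$.
\end{proof}

\section{Proof of Theorems \ref{T-criterion} and \ref{T-main}}\label{S-proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
We use the coordinates of \eqref{E-NF} and normalize $V$ as in Lemma~\ref{L-NF}. Changing $z$ to $\bar z$ if necessary, we may assume that $b_n>0$. Write $\lambda=e^{2\pi i\omega}$. Since $c=0$,
\[
F(z)=\lambda z\,u(z),\qquad u(z)=1+i\,b_n|z|^{2n}+o(|z|^{2n}),
\]
with $u$ continuous and $u(0)=1$. Thus $\Arg u(z)=b_n|z|^{2n}+o(|z|^{2n})$, and also $\nabla V(z)\cdot z=2|z|^2+o(|z|^2)$. So there is a disc $D=\{|z|\le\varepsilon\}\subset\W$ on which $V\circ F=V$, $|u-1|<1$, and
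\begin{enumerate}
\item[(a)] $V$ is strictly increasing along every radius;
\item[(b)] the continuous function $\theta=\omega+\frac1{2\pi}\Arg u$ satisfies $\theta(z)>\theta(0)=\omega$ for $z\ne0$.
\end{enumerate}

Fix $h$ with $0<h<\min\{V(z):\varepsilon/2\le|z|\le\varepsilon\}$, and set
\[
K=\{z\in D: V(z)\le h\},\qquad \Gamma=\{z\in D:V(z)=h\}.
\]
For $z\in K$ we have $|F(z)|\le2|z|<\varepsilon$, and therefore $F(K)\subset K$ and $F(\Gamma)\subset\Gamma$. By (a), each radius of $D$ meets $K$ in a segment $[0,w]$ with $w\in\Gamma$. By (b) and compactness, there is $\delta>0$ such that $\theta\ge\omega+\delta$ on $\Gamma$.

The number of turns made by $z\in K$ in $N$ steps is the continuous function
\[
S_N(z)=\theta(z)+\theta(F(z))+\cdots+\theta(F^{N-1}(z)).
\]
Indeed, iterating $F(z)=|u(z)|\,e^{2\pi i\theta(z)}z$ we see that
\begin{equation}\label{E-turns}
F^N(z)\ \text{ is a positive multiple of }\ e^{2\pi iS_N(z)}z .
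\end{equation}

Let $N>30/\delta^2$, take $M$ as in Lemma~\ref{L-coprime}, and consider any of the segments $[0,w]$. The orbit of $w$ stays in $\Gamma$, so
\[
S_N(0)=N\omega<M<N(\omega+\delta)\le S_N(w).
\]
By the intermediate value theorem, $S_N(z)=M$ for some $z\ne0$ in the segment. By \eqref{E-turns}, the points $z$ and $F^N(z)$ lie on the same radius of $D$. The function $V$ takes the same value at both, so (a) gives $F^N(z)=z$.

Let $d$ be the minimal period of $z$, a divisor of $N$. By \eqref{E-turns}, $S_d(z)$ is an integer, and $M=S_N(z)=(N/d)\,S_d(z)$. Thus $N/d$ divides both $M$ and $N$, and $d=N$.

We have found on every radius a point $z\neq0$ of minimal period $N$, whose orbit lies in $K\subset\W$. There are uncountably many radii, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-criterion}]
If $F$ were $\mathcal{C}^{2n+4}$-locally integrable at $p$, or merely $\mathcal{C}^2$-locally integrable, Theorem~\ref{T-main} with $\W=\U$ would give infinitely many $N$-periodic points in $\U$ for every large $N$. This contradicts the hypothesis.
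\end{proof}

\begin{nota}
The proof covers both meanings of ``$N$-periodic point'': a point of minimal period $N$, and a solution of $F^N(z)=z$. For the second one Lemma~\ref{L-coprime} can be skipped, since any $N>1/\delta$ and any integer $M\in(N\omega,N\omega+N\delta)$ will do.
\end{nota}

\section{Non-integrability of the Cohen map}\label{S-Cohen}

\begin{proof}[Proof of Corollary \ref{C-Cohen}]
At the fixed point $\lambda+1/\lambda=1/2$, so the point is elliptic and not $3$-resonant. By \cite[Lemma~14]{CGM}, $B_1$ is purely imaginary and non-zero, so (H) holds with $n=1$. By \cite[Prop.~21]{CGM}, the map has finitely many $N$-periodic points whenever $3$ does not divide $N$. Theorem~\ref{T-main} then rules out a $\mathcal{C}^2$ first integral with a non-degenerate critical point at the fixed point.
\end{proof}

In the same way, $\mathcal{C}^{2n+4}$ can be replaced by $\mathcal{C}^2$ in any other application of Theorem~\ref{T-criterion}, such as those to rational maps in \cite[Thms.~6 and~8]{CGM}.

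\begin{thebibliography}{9}

\bibitem{An} S.~Anastassiou. \emph{On normal forms and first integrals of planar maps at elliptic fixed points}. Preprint, arXiv:2609.21417 (2026).

\bibitem{AP} D.~K.~Arrowsmith, C.~M.~Place. \emph{An Introduction to Dynamical Systems}. Cambridge University Press, Cambridge, 1990.

\bibitem{CGM} A.~Cima, A.~Gasull, V.~Ma\~nosa. \emph{Non-integrability of measure preserving maps via Lie symmetries}. J. Differential Equations 259 (2015), 5115--5136. Statements are numbered as in arXiv:1503.05348.

\bibitem{L} G.~Lowther. MathOverflow answer on the integrability of the Cohen map. Cited here through the account in \cite{CGM}.

\bibitem{Mo} J.~Moser. \emph{On the integrability of area preserving Cremona mappings near an elliptic fixed point}. Bol. Soc. Mat. Mexicana (2) 5 (1960), 176--180.

\bibitem{RT} M.~Rychlik, M.~Torgerson. \emph{Algebraic non-integrability of the Cohen map}. New York J. Math. 4 (1998), 57--74.

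\bibitem{SM} C.~L.~Siegel, J.~K.~Moser. \emph{Lectures on Celestial Mechanics}. Springer, Berlin, 1971.

\end{thebibliography}

\end{document}
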